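\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\bfk}{{\mathbf k}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Lap}{\Delta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The range of universality at bulk singularities]{The range of universality at bulk singularities in the random normal matrix model}
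\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far from a bulk singularity the eigenvalues of a random normal matrix still resemble the limiting point field. Suppose that the Laplacians of the potential and of its dominant part first differ at order $m-2$. Then the total variation distance in a disk of radius $\rho$ is comparable to $\min\{1,n\rho^m\}$, from the microscopic scale up to the macroscopic one. Above the microscopic scale it is asymptotic to $\erf(\kappa n\rho^m/(2\sqrt2))$ with an explicit $\kappa$. No symmetry or non-degeneracy is assumed. This follows from a formula which compares two real-analytic potentials in an arbitrary small disk in the bulk. We also identify microscopic limits for potentials without any smoothness.
\end{abstract}
\maketitle

Let $X_n=\{\zeta_j\}_1^n$ be the random configuration in the plane with law
\begin{equation}\label{law}
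\frac1{Z_n}\prod_{j<l}|\zeta_j-\zeta_l|^2\prod_{j=1}^n e^{-nQ(\zeta_j)}\,dA(\zeta_j).
\end{equation}
It describes the eigenvalues of a random normal matrix with potential $Q$. For large $n$ the points fill a compact set $S$, the droplet, with density close to $n\Lap Q$. An interior point of $S$ where $\Lap Q$ vanishes is called a \textit{bulk singularity}.

Ameur and Seo \cite{AS} attached to such a point a homogeneous polynomial $Q_0$, the dominant part of $Q$. For non-degenerate singularities they conjectured that the microscopic limit is given by the Bergman kernel of a space of entire functions with weight determined by $Q_0$. They proved this for homogeneous singularities. For radial $Q_0$ they proved it for those limiting kernels which are rotationally symmetric.

Statements of this kind concern windows which contain boundedly many particles. Here we let the window grow, and compare the entire law of the configuration in the window with that of the limiting field. We find the exact size at which universality breaks down, the profile of the breakdown, and the optimal rate of convergence below that size.

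\subsection*{Notation} As in \cite{AS}, $\Lap=\d\dbar$ and $dA=dx\,dy/\pi$. We identify $\Lap\phi$ with the measure $\Lap\phi\,dA$, so that $\Lap\log|z|^2=\delta_0$. If $D=D(p,r)$ is a disk, $tD$ means $D(p,tr)$. The sum of $f$ over a configuration is $\calN_f$. For point fields $X,Y$, we write $d(X,Y;B)\in[0,1]$ for the total variation distance between the laws of $X\cap B$ and $Y\cap B$. The trace norm of a kernel acting on $L^2(B,dA)$ is $\|\cdot\|_{1,B}$. Finally, $\erf x=\frac2{\sqrt\pi}\int_0^xe^{-t^2}dt$, and $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{Introduction; Main Results}

\subsection{Potentials and point fields}
We call $Q:\C\to\mathbb R\cup\{+\infty\}$ \textit{admissible} if it is lower semi-continuous, finite on a set of positive area, and $\liminf_{\zeta\to\infty}Q(\zeta)/\log|\zeta|^2>1$. Let $\sigma$ be its equilibrium measure and $S$ the support of $\sigma$. The \textit{obstacle function} $\check Q$ is subharmonic in $\C$ and satisfies (see \cite[Chapter I]{ST})
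\begin{equation}\label{obst}
\Lap\check Q=\sigma,\qquad \check Q\le Q\ \text{a.e.},\qquad \check Q=Q\ \text{a.e. on }S.
\end{equation}
Moreover $\check Q=\log|\zeta|^2+O(1)$ at infinity.

Let $L^2_a(B,\phi)$ be the space of holomorphic functions in $L^2(B,e^{-\phi}dA)$, let $L_{B,\phi}$ be its reproducing kernel, and put
$$K_{B,\phi}(z,w)=L_{B,\phi}(z,w)\,e^{-\phi(z)/2-\phi(w)/2}.$$
The determinantal point field with this kernel is denoted $X(B,\phi)$. The system \eqref{law} arises in the same way from the space $\calH_n$ of polynomials of degree less than $n$ in $L^2(e^{-nQ}dA)$, whose reproducing kernel we call $\bfk_n$. The growth of $\check Q$ shows that
\begin{equation}\label{incl}L^2_a(\C,n\check Q)\subset\calH_n.\end{equation}

\subsection{The dominant part}
Suppose that $0\in\Int S$ and that $Q=\sum q_{ij}\zeta^i\bar\zeta^j$ is real-analytic near $0$. Call a term \textit{mixed} if $i,j\ge1$. Since $\Lap Q\ge0$ near $0$, the lowest degree of a non-zero mixed term is an even number $2k$. The \textit{dominant part} $Q_0$ is the sum of the mixed terms of that degree; it is subharmonic in $\C$. The origin is a bulk singularity if $k\ge2$, and is \textit{non-degenerate} if $\Lap Q_0>0$ in $\C\setminus\{0\}$. We allow degenerate singularities, and also regular points ($k=1$).

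Let $m>2k$ be the next degree in which a non-zero mixed term occurs, with $m=\infty$ if there is none. For finite $m$ define $\kappa>0$ by
\begin{equation}\label{kappa}\kappa^2=\frac1m\sum_{i+j=m}\min\{i,j\}^2\,|q_{ij}|^2.\end{equation}
The limiting field of \cite{AS}, written in the original coordinate, is $X(\C,nQ_0)$. It is the dilate of $X(\C,Q_0)$ by the microscopic length $n^{-1/2k}$.

\subsection{Universality results}

\begin{mth}\label{T1}
Let $Q$ be admissible and real-analytic near $0\in\Int S$, and put $d_n(\rho)=d(X_n,X(\C,nQ_0);D(0,\rho))$. There is $\rho_0>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $m<\infty$, then for each $R>0$ and all large $n$,
$$d_n(\rho)\asymp\min\{1,n\rho^m\},\qquad Rn^{-1/2k}\le\rho\le\rho_0.$$
\item If $m<\infty$, $\rho_n\le\rho_0$ and $n\rho_n^{2k}\to\infty$, then
$$d_n(\rho_n)=(1+o(1))\erf\Big(\frac{\kappa\,n\rho_n^m}{2\sqrt2}\Big).$$
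\item If $m=\infty$, then $d_n(\rho_0)\le Ce^{-cn^{1/2k}}$. At a non-degenerate point, $d_n(\rho_0)\le Ce^{-cn}$.
\end{enumerate}
\end{mth}

For finite $m$, universality in total variation therefore holds if and only if $\rho_n=o(n^{-1/m})$. The microscopic rate of convergence is exactly of order $n^{1-m/2k}$. The homogeneous singularities of \cite[Theorem 1]{AS} have $m=\infty$, so for them universality extends to a disk which contains a fixed proportion of all the particles.

\begin{ex}
For $Q=|\zeta|^{2k}+a|\zeta|^{2k+2}$ with $a>0$, we have $m=2k+2$ and $\kappa^2=a^2(k+1)/2$. The Mittag-Leffler field of \cite{AS} approximates the eigenvalues in a disk about $0$ precisely when the expected number of particles in that disk is $o(n^{1/(k+1)})$.
\end{ex}

Theorem \ref{T1} is a case of a general comparison. By an \textit{ensemble at $0$} we mean a sequence $X_n$ of one of the following two kinds, with $Q$ real-analytic near $0$:
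\begin{enumerate}[label=(\alph*)]
\item the system \eqref{law}, where $Q$ is admissible and $0\in\Int S$;
\item the field $X(\C,nQ)$, where $Q$ is continuous and subharmonic in $\C$ and is not harmonic near $0$.
\end{enumerate}
In case (b) we set $\sigma=\Lap Q$, $\check Q=Q$ and $\calH_n=L^2_a(\C,nQ)$. For a signed measure $\nu$ we use the $H^{-1}$-norm
$$\|\nu\|_D=\sup\Big\{\int f\,d\nu\ ;\ f\in C_0^\infty(D)\text{ real},\ \int|\dbar f|^2\,dA\le1\Big\}.$$

\begin{mth}\label{T2}
Let $X_n,X_n'$ be two ensembles at $0$, with potentials $Q,Q'$ and measures $\sigma,\sigma'$. There is a disk $U=D(0,\rho_0)$ with the following properties. For a disk $D\subset U$ write
$$\tau=n\|\sigma-\sigma'\|_D,\qquad \Lambda=n\min\{\sigma(D),\sigma'(D)\}.$$
Assume in {\rm(i)} and {\rm(ii)} that $\sigma$ and $\sigma'$ do not coincide near $0$.
\begin{enumerate}[label=(\roman*)]
\item For each $\lambda>0$ we have $d(X_n,X_n';D)\asymp\min\{1,\tau\}$, uniformly for large $n$ and for all $D$ with $\Lambda\ge\lambda$.
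\item As $\Lambda\to\infty$ we have, uniformly in $n$ and $D$,
$$d(X_n,X_n';D)=(1+o(1))\erf\Big(\frac{\tau}{2\sqrt2}\Big).$$
\item If $\sigma=\sigma'$ near $0$, then $d(X_n,X_n';U)\le Ce^{-cn^{1/2k}}$. If also $\Lap Q>0$ in a punctured neighbourhood of $0$, then $d(X_n,X_n';U)\le Ce^{-cn}$. Neither power of $n$ can be improved when $k\ge2$.
\end{enumerate}
\end{mth}

The error function in (ii) is the distance between two Gaussian laws of variance $1$ whose means differ by $\tau$. The error is relative, so the formula remains sharp when $\tau\to0$. The disks need not be centered at $0$.

\begin{rem}
The proofs of (i) and (ii) apply to $C^\infty$ potentials, provided that $\Lap Q$, $\Lap Q'$ and $\Lap(Q-Q')$ vanish to finite order at $0$.
\end{rem}

\subsection{Further results}
For the existence of a microscopic limit, no smoothness is needed.

\begin{mth}\label{T3}
Let $Q$ be any admissible potential, and let $p_n\to p\in\Int S$ and $r_n\to0$. Suppose that the images $\nu_n$ of $n\sigma$ under $\zeta\mapsto(\zeta-p_n)/r_n$ converge vaguely to a locally finite measure $\nu$ with $\nu(\{z\})<1$ for all $z$. Let $\phi$ be subharmonic in $\C$ with $\Lap\phi=\nu$. Then there are holomorphic polynomials $H_n$ such that
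$$\phi_n(z):=n\check Q(p_n+r_nz)-\re H_n(z)\to\phi(z)\quad\text{in }L^1_{\rm loc}.$$
For any such polynomials, the kernels
$$L_n(z,w)=r_n^2\,\bfk_n(p_n+r_nz,p_n+r_nw)\,e^{-H_n(z)/2-\overline{H_n(w)}/2}$$
converge locally uniformly to $L_{\C,\phi}$. The rescaled systems $(X_n-p_n)/r_n$ converge to $X(\C,\phi)$ in total variation on every bounded set.
\end{mth}

Take $p_n=0$ and the $r_n$, $H_n$ and modulus $\tau_0$ of \cite{AS}. Then $\phi(z)=Q_0(\tau_0z)$, and we obtain the identity $L=L_0$ conjectured there, also at degenerate singularities.

\begin{rem}
A non-empty limit determines $\nu$. Indeed, its intensities determine $|K_{\C,\phi}|^2$, and for almost every $w$ the measure $\Lap_z\log|K_{\C,\phi}(z,w)|^2$ is a sum of integer point masses minus $\nu$.
\end{rem}

\subsubsection*{Comments}
The work \cite{AS} was continued in \cite{AS2,AKS}. In \cite{AKS} the microscopic limit is found, with an inserted point charge, when $Q$ is a radial function plus a harmonic polynomial and the droplet is connected with regular outer boundary. Regular bulk points of potentials with low smoothness are treated by Berman \cite{B}.

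The closest results on kernels concern semipositive line bundles over compact Riemann surfaces. At points of finite type, Marinescu and Savale \cite{MS} gave a complete expansion on the diagonal, and Chiang \cite{Ch} gave one on compact sets in the rescaled coordinates. For smooth $Q$ of finite type and fixed $p_n$, Theorem \ref{T3} is the analogue of the leading term of these expansions. Our main new contribution is the sharp comparison of laws in Theorems \ref{T1} and \ref{T2}. For the classical Hermitian ensembles, trace norm estimates have been used to compare point counts in growing windows; see \cite{CT}.

Several tools are adapted from earlier work. The $\dbar$-estimate follows Christ \cite{C}, and we use the obstacle function as in \cite{AS}. Lemma \ref{loc} uses Widman's hole-filling device \cite{W}. The Dirichlet form as a limiting covariance is known from \cite{RV,AHM} for strictly subharmonic potentials. Our proof of it combines the rank-one commutator bound familiar from orthogonal polynomial ensembles \cite{BD} with a localized version of an identity of Arazy, Fisher, Janson and Peetre \cite{AFJP}.

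We do not treat other temperatures, or points on the boundary of the droplet. When $\Lambda$ stays bounded we obtain the order of the distance, but not a constant.

\subsection{Plan of the paper}
Section \ref{S2} collects general facts on determinantal fields and the $\dbar$-equation. Sections \ref{S3} and \ref{S4} prove the localization estimate and the covariance formula. Section \ref{S5} proves parts (i) and (ii) of Theorems \ref{T1} and \ref{T2}, and Section \ref{S6} proves part (iii). Theorem \ref{T3} is proved in Section \ref{S7}.

\subsection{Convention}
Adding a harmonic function $\re H$ to a weight on a disk amounts to multiplying all functions by $e^{H/2}$. This changes neither the point field, nor $|K|$, nor the constants in $\dbar$-estimates, and we do it freely. Positive constants $c,C$ may depend on $Q,Q',\lambda$ and on the auxiliary parameters $\eps,b$, but never on $n$ or on the disk. In Section \ref{S5}, dependence on $\eps$ is shown by a subscript.

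\section{Determinantal fields and the $\dbar$-equation}\label{S2}

\subsection{Total variation}
We use the following theorem of Goldman and Lyons \cite{G,L}: if $0\le K\le K'\le I$ are locally trace class, then the corresponding determinantal fields can be coupled so that $X\subset X'$.

\begin{lem}\label{tn}
If $X,X'$ have locally trace class kernels $0\le K,K'\le I$, and $B$ is relatively compact, then $d(X,X';B)\le\|K-K'\|_{1,B}$.
\end{lem}

\begin{proof}
Restrict everything to $B$. If $K\le K'$, the coupled fields differ with probability at most $\tr(K'-K)$. In general, split $E=K'-K$ into its positive and negative parts $E_\pm$. Put $K_i=K+(i/j)E$ and $\theta=j/(j+1)$. Both $\theta K_i$ and $\theta K_{i+1}$ lie below $\theta(K_i+E_+/j)\le I$, so their fields are at distance at most $\|E\|_{1,B}/j$. Summing over $0\le i<j$, we get $d(X,X';B)\le\|E\|_{1,B}+(1-\theta)\tr(K+K')$. Let $j\to\infty$.
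\end{proof}

\subsection{Variation of the weight}
Let $B$ be a disk and let $\psi,g$ be bounded real functions on $B$. Write $L_t,K_t,Y_t,\E_t$ for the kernels, the field and the expectation belonging to $L^2_a(B,\psi+tg)$. For bounded $f$ with compact support in $B$, put
$$\cov_t(f,g)=\int f(z)g(z)K_t(z,z)\,dA-\iint f(z)g(w)|K_t(z,w)|^2\,dA\,dA.$$
If $g$ also has compact support, this is the covariance of $\calN_f$ and $\calN_g$.

\begin{lem}\label{var}
\begin{enumerate}[label=(\roman*)]
\item We have $\frac d{dt}\E_t\calN_f=-\cov_t(f,g)$.
\item If $g=0$ on $D\Subset B$, then
$$d(Y_0,Y_1;D)\le\sup_{0\le t\le1}\int_D\int_B|K_t(z,w)|^2|g(w)|\,dA(w)\,dA(z).$$
\item If $g$ has compact support, then $Y_t$ has density $e^{-t\calN_g}/\E_0e^{-t\calN_g}$ with respect to $Y_0$. Consequently
$$\frac{d^2}{dt^2}\log\E_0e^{-t\calN_g}=\Var_t\calN_g,\qquad d(Y_0,Y_1;B)\le\frac12\sup_{0\le t\le1}(\Var_t\calN_g)^{1/2}.$$
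\end{enumerate}
\end{lem}

\begin{proof}
The two reproducing properties give
$$L_s(z,w)-L_t(z,w)=\int L_s(z,u)L_t(u,w)\big(e^{-tg(u)}-e^{-sg(u)}\big)e^{-\psi(u)}\,dA(u).$$
The inner products depend continuously on $s$, hence so does $L_s(\cdot,z)$ in norm. It follows that
$$\d_tK_t(z,w)=\int K_t(z,u)g(u)K_t(u,w)\,dA(u)-\tfrac12(g(z)+g(w))K_t(z,w).$$
This proves (i). In (ii), it exhibits $K_1-K_0$ on $D\times D$ as an integral of rank-one kernels, and Lemma \ref{tn} applies.

The density formula in (iii) is evident for the $j$-point systems \eqref{law} with weights $e^{-\psi-tg}$ on $B$. Polynomials are dense in $L^2_a(B,\psi)$, so as $j\to\infty$ their kernels increase to $K_t$. By Lemma \ref{tn}, the laws converge in total variation on compact sets. The number $M$ of points in a compact set satisfies
\begin{equation}\label{mom}\E e^{sM}\le\exp((e^s-1)\E M),\end{equation}
which gives the uniform integrability needed to pass to the limit. The last two statements follow by differentiating the density in $t$.
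\end{proof}

\subsection{Weighted estimates}
If $\Lap\phi\le s^{-2}$ in $D(z,s)$ and $F$ is holomorphic there, then $|F(w)|^2e^{-\phi(w)+|w-z|^2/s^2}$ is subharmonic. Hence
\begin{equation}\label{sub}|F(z)|^2e^{-\phi(z)}\le es^{-2}\int_{D(z,s)}|F|^2e^{-\phi}\,dA.\end{equation}

\begin{lem}\label{hor}
Let $B$ be a disk or the plane. Let $\phi=\phi_1+\phi_2$, where $\phi_1$ is smooth with $V=\Lap\phi_1\ge0$ and $\phi_2$ is subharmonic near $\overline B$. Suppose that $W\ge0$ satisfies
$$\int Wu^2\,dA\le\int\big(|\dbar u|^2+\tfrac12Vu^2\big)\,dA$$
for all real Lipschitz $u$ with compact support in $B$. Then $\dbar u=v$ has a solution in $B$ with $\int_B|u|^2e^{-\phi}dA\le\int_B|v|^2W^{-1}e^{-\phi}dA$, whenever the right side is finite.
\end{lem}

\begin{proof}
Mollifying $\phi_2$ and taking weak limits, we may assume that $\phi$ is smooth. Put $A=\dbar+\frac12\dbar\phi$, so that $A^*=-\d+\frac12\d\phi$ and $AA^*-A^*A=\Lap\phi$. For $f\in C_0^\infty(B)$ we have $\dbar|f|^2=\bar fAf-f\overline{A^*f}$. Hence $|\dbar|f||^2\le\frac12(|Af|^2+|A^*f|^2)$ a.e., and
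$$\|A^*f\|^2=\tfrac12\big(\|Af\|^2+\|A^*f\|^2\big)+\tfrac12\int|f|^2\Lap\phi\,dA\ge\int W|f|^2\,dA.$$
Since $A=e^{-\phi/2}\dbar e^{\phi/2}$, the lemma follows by duality.
\end{proof}

\section{Localization}\label{S3}

In this section and the next three, we are in the setting of Theorem \ref{T2}, and $\lambda>0$ is fixed. Let $N$ be the largest of the orders of vanishing at $0$ of $\Lap Q$, $\Lap Q'$ and $\Lap(Q-Q')$, omitting the last function if it is identically zero near $0$. Put
$$\alpha=1/(N+2),\qquad\Omega=4U.$$
We take $\rho_0$ so small that $Q,Q'$ are real-analytic and equal to their obstacle functions on $8\Omega$; we shall decrease it finitely many times. We consider the weights
$$\phi=n((1-t)Q+tQ'),\qquad\nu=\Lap\phi,\qquad\psi=\phi+g,$$
where $0\le t\le1$ and $|g|\le b$. All estimates are uniform in $t$ and $g$.

\begin{lem}\label{dbl}
For disks $D'\subset D\subset2\Omega$ with radii $r'\le r$,
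$$\sup_D\Lap\phi\le C\frac{\nu(D)}{r^2},\qquad c\Big(\frac{r'}r\Big)^{N+2}\nu(D)\le\nu(D')\le C\Big(\frac{r'}r\Big)^2\nu(D).$$
\end{lem}

\begin{proof}
By linearity it suffices to treat $\phi=Q$. Put $M(p,r)=\sum_{i+j\le N}|\d^i\dbar^j\Lap Q(p)|r^{i+j}$, so that $M(p,r)\ge cr^N$ near $0$. On $D(p,r)$, the function $\Lap Q\ge0$ differs from its Taylor polynomial of degree $N$ by $O(r^{N+1})$. All norms on such polynomials are equivalent. Hence, if $\rho_0$ is small, both the supremum and the mean of $\Lap Q$ on $D(p,r)$ are comparable to $M(p,r)$. This gives the first and last inequalities. For the remaining one, let $p'$ be the center of $D'$, and use $D\subset D(p',2r)$ and $M(p',2r)\le(2r/r')^NM(p',r')$.
\end{proof}

Below, $\calH$ is one of the following spaces: $L^2_a(\Omega',\psi)$ for a disk $\Omega'\subset\Omega$; the space $\calH_n$, with $\psi=nQ$; or the space $\calH'_n$, with $\psi=nQ'$. In the last two cases we put $\Omega'=\Omega$. Norms are taken in the weighted $L^2$-space which contains $\calH$, and $L_\calH,K_\calH$ denote the kernels of $\calH$.

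\begin{lem}\label{gap}
Let $D\subset\Omega'$ be a disk of radius $r$ with $\nu(D)\ge\lambda$, and put $\delta=r(\nu(D)/\lambda)^{-\alpha}$. Then the norm-minimal solution operator for $\dbar$ on $L^2(D,e^{-\psi}dA)$ has norm at most $C\delta$, and
$$\dist(f,\calH)\le C\delta\|\dbar f\|,\qquad f\in C_0^\infty(D).$$
\end{lem}

\begin{proof}
The term $g$ only changes the constants, so assume $g=0$. Cover $D$ with bounded overlap by disks $B\subset2D$ of radius $\delta$. Lemma \ref{dbl} gives $\nu(B)\ge c$, and also shows that $\Lap\phi$ exceeds half of its mean on a fixed proportion of $B$. Thus $\Lap\phi\ge c\delta^{-2}$ on a fixed proportion of $B$. Poincar\'e's inequality on each $B$ yields, for real Lipschitz $u$,
$$\int_Du^2\,dA\le C\delta^2\int_{2D}\big(|\dbar u|^2+\tfrac12u^2\Lap\phi\big)\,dA.$$
So Lemma \ref{hor} applies with $W=c\delta^{-2}\mathbf 1_D$, both on $D$ and on $\Omega'$. It also applies on $\C$ with the weight $n\check Q$, if we take for $V$ a smooth cut-off of $n\Lap Q$ which agrees with it on $2\Omega$. Subtracting from $f$ the solution of $\dbar u=\dbar f$ gives an element of $\calH$. For $\calH_n$ this uses \eqref{incl}, and the norm does not increase on passing from $n\check Q$ to $nQ$.
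\end{proof}

\begin{lem}\label{loc}
Let $0<\eps\le1$, $D=D(p,r)$, $D_+=(1+\eps)D\subset\Omega'$ and $\nu(D)\ge\lambda$. Then $K_{D_+,\psi}-K_\calH$ is a positive kernel on $D_+$. For $z\in D$ we have $K_\calH(z,z)\le C\nu(D)/r^2$ and
$$\int_{w\notin D_+}|K_\calH(z,w)|^2\,dA(w)\le K_{D_+,\psi}(z,z)-K_\calH(z,z)\le Cr^{-2}e^{-c\nu(D)^\alpha}.$$
In particular, $\|K_{D_+,\psi}-K_\calH\|_{1,D}\le Ce^{-c\nu(D)^\alpha}$.
\end{lem}

\begin{proof}
Let $f_s$ be $L_{D(p,s),\psi}(\cdot,z)$, extended by zero. Since $\langle F,f_s\rangle=F(z)$ for $F\in\calH$, the projection of $f_s$ on $\calH$ is $L_\calH(\cdot,z)$. Therefore $L_{D(p,s),\psi}-L_\calH$ is the Gram kernel of the vectors $f_s-L_\calH(\cdot,z)$, and so it is positive. Moreover,
$$a(s):=L_{D(p,s),\psi}(z,z)-L_\calH(z,z)=\|f_s-L_\calH(\cdot,z)\|^2=\dist(f_s,\calH)^2.$$
As $f_s$ vanishes outside $D(p,s)$, this proves the inequality for the integral.

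For $s<s'$ we have $\langle f_{s'},f_s\rangle=\|f_{s'}\|^2$, so $\|f_s-f_{s'}\|^2=a(s)-a(s')$. Hence the squared norm of $f_{s'}$ outside $D(p,s)$ is at most $a(s)-a(s')$. Let $\delta_1$ be the constant $C\delta$ of Lemma \ref{gap} for the disk $D_+$, and take $s'=s+\delta_1\le(1+\eps)r$. Choose $\chi\in C_0^\infty(D(p,s'))$ with $0\le\chi\le1$, $\chi=1$ on $D(p,s)$ and $|\dbar\chi|\le1/\delta_1$. Then
$$a(s')^{1/2}\le\|(1-\chi)f_{s'}\|+\delta_1\|f_{s'}\dbar\chi\|\le2(a(s)-a(s'))^{1/2}.$$
Thus $a(s+\delta_1)\le\frac45a(s)$.

Start at $s_0=(1+\eps/2)r$. By \eqref{sub} and Lemma \ref{dbl}, we have $K_{D(p,s_0),\psi}(z,z)\le C\nu(D)/r^2$. This bounds both $K_\calH(z,z)$ and $a(s_0)e^{-\psi(z)}$. There is room for $\lfloor c\nu(D)^\alpha\rfloor$ steps before we reach $D_+$, and the lemma follows.
\end{proof}

\begin{lem}\label{low}
Let $\calH=\calH_n$ with $n$ large. If $D(z,s)\subset U$ and $\nu(D(z,s))\ge\lambda$, then $K_\calH(z,z)\ge cs^{-2}$.
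\end{lem}

\begin{proof}
Decreasing $s$, we may assume that $\nu(D(z,s))=\lambda$; then $s\le Cn^{-\alpha}$. Let $B=D(z,Rs)$ for a large constant $R$, so that $\nu(B)\ge cR^2$ and $2B\subset\Omega$ for large $n$. The Ohsawa--Takegoshi theorem \cite{OT}, for extension from a point, says that $K_{2B,\phi}(z,z)\ge c_0(Rs)^{-2}$ for every subharmonic $\phi$, with an absolute $c_0>0$. By Lemma \ref{loc}, $K_\calH(z,z)\ge(c_0-Ce^{-cR^{2\alpha}})(Rs)^{-2}$. Fix $R$ large enough.
\end{proof}

\section{A covariance formula}\label{S4}

The next lemma requires no regularity of the weight, so zeros of $\Lap Q$ cause no difficulty.

\begin{lem}\label{cov}
Let $\psi$ be bounded on $B=D(0,3)$, and let $\delta$ be the norm of the norm-minimal solution operator $T$ for $\dbar$ on $L^2(B,e^{-\psi}dA)$. For real $f\in C_0^2(B)$ and $g\in C^2(\overline B)$, the form $\cov$ of the field $X(B,\psi)$ satisfies
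$$\Big|\cov(f,g)-\int\dbar g\,\d f\,dA\Big|\le C(\delta+\delta^2)\|f\|_{C^2}\|g\|_{C^2},$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Write $d\mu=e^{-\psi}dA$ and $L_w=L_{B,\psi}(\cdot,w)$. Let $P$ be the Bergman projection and $\|\cdot\|_2$ the Hilbert--Schmidt norm. We first show that
\begin{equation}\label{sm}\iint|z-w|^2|K_{B,\psi}(z,w)|^2\,dA\,dA\le18.\end{equation}
Let $P_j$ be the projection on polynomials of degree less than $j$. The operator $(I-P_j)zP_j$ has rank one and norm at most $3$. Also
$$\|(I-P_j)zP_j\|_2^2=\|zP_j\|_2^2-\|P_jzP_j\|_2^2=\|(I-P_j)\bar zP_j\|_2^2.$$
Hence $\|zP_j-P_jz\|_2^2\le18$, and \eqref{sm} follows by Fatou's lemma.

For Lipschitz functions $a_1,a_2$, consider the Hilbert--Schmidt inner product
$$\beta(a_1,a_2)=\langle Ta_1P,Ta_2P\rangle_2=\int\langle T(a_1L_w),T(a_2L_w)\rangle\,d\mu(w).$$
Since $(I-P)gP=T(\dbar g)P$, we have $\cov(f,g)=\tr(Pf(I-P)gP)=\beta(\dbar g,\dbar f)$.

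The function $(\bar z-\bar w)L_w(z)$ is orthogonal to the holomorphic functions, by the reproducing property. It therefore equals $TL_w$. Now write
$$T(aL_w)=a(w)TL_w+T((a-a(w))L_w).$$
Integrate the squared norms of the two terms with respect to $d\mu(w)$. By \eqref{sm}, the results are at most $18\|a\|_\infty^2$ and $18\delta^2\operatorname{Lip}(a)^2$. Consequently
$$\beta(a_1,a_2)=\int a_1(w)\bar a_2(w)\|TL_w\|^2\,d\mu(w)+O\big((\delta+\delta^2)\|a_1\|_{\rm Lip}\|a_2\|_{\rm Lip}\big).$$
With $q=\dbar g\,\d f$, the pairs $(\dbar g,\dbar f)$ and $(1,\bar q)$ give the same main term. So it suffices to prove that
\begin{equation}\label{sum}\beta(1,\bar q)=\int q\,dA.\end{equation}

Let $(e_j)$ be an orthonormal basis of $L^2_a(B,\psi)$. The function $T(\bar qe_j)$ differs from the Cauchy transform $\int\bar q(w)e_j(w)(z-w)^{-1}dA(w)$ by an element of that space, and $Te_j$ is orthogonal to the space. Therefore
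$$\beta(1,\bar q)=\sum_j\int q(w)\overline{e_j(w)}\,\ell_w(e_j)\,dA(w),\qquad\ell_w(F)=\int\frac{TF(z)}{\bar z-\bar w}\,d\mu(z).$$
For holomorphic $F$, the function $TF=\bar zF-P(\bar zF)$ is bounded on each compact set by a multiple of $\|F\|$. So the functionals $\ell_w$ are uniformly bounded for $w$ in the support of $q$, which is compact. Hence $\sum_j\overline{e_j(w)}\ell_w(e_j)$ converges boundedly there, with sum
$$\ell_w(L_w)=\int L_w\,d\mu=1.$$
This proves \eqref{sum}.
\end{proof}

\section{Universality results}\label{S5}

In this section $\sigma$ and $\sigma'$ do not coincide near $0$. We prove parts (i) and (ii) of Theorem \ref{T2}, and then deduce the same parts of Theorem \ref{T1}.

\subsection{Rescaling}
Let $D=D(p,\rho)\subset U$ and $\Lambda\ge\lambda$. Then $3D\subset\Omega$ and $\rho\ge cn^{-1/2}$. We pass to the coordinate $z=(\zeta-p)/\rho$ and keep the names of all sets, so that $D$ becomes the unit disk. Let $\phi,\phi'$ be $nQ,nQ'$ in this coordinate, and let $\nu,\nu'$ be their Laplacians. The numbers $\tau$ and $\Lambda$ are unchanged.

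Let $P$ be the Taylor polynomial of $\phi'-\phi$ of degree $N+2$ at $z=0$, and let $h$ be the harmonic polynomial equal to $P$ on $\d D$. The sum of the moduli of the coefficients of $\Lap P$ is at least $cn\rho^{N+2}$. By equivalence of norms, so is
$$\tilde\tau:=\|\Lap P\|_D=\Big(\int_D|\dbar(P-h)|^2\,dA\Big)^{1/2}.$$
The Taylor remainder is $O(n\rho^{N+3})$ in $C^2(3D)$ and $O(n\rho^{N+3}|z|^{N+3})$ on $\Omega$. In particular $\tau=\tilde\tau(1+O(\rho))$. Put
$$G=\phi'-\phi-h,\qquad\Pi=(P-h)/\tilde\tau.$$
Then $\Pi$ belongs to the compact set of real polynomials of degree at most $N+2$ with $\Pi=0$ on $\d D$ and $\int_D|\dbar\Pi|^2dA=1$. If $\rho_0$ is small, we obtain
\begin{equation}\label{G}
\|G/\tau-\Pi\|_{C^2(3D)}\le C\rho,\quad|G|\le C\tau(1+|z|)^{N+3}\text{ on }\Omega,\quad\tau\ge cn\rho^{N+2}.
\end{equation}

Apply Lemma \ref{loc} to the disk $\frac12\Omega$ with $\eps=1$, and use Lemma \ref{tn}. Since $\tau\ge cn^{-N/2}$, we get, as $n\to\infty$,
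\begin{equation}\label{red}
d(X_n,X(\Omega,\phi);D)+d(X_n',X(\Omega,\phi+G);D)\le Ce^{-cn^\alpha}=o(\min\{1,\tau\}).
\end{equation}

Up to a harmonic function, $\phi+tG$ is one of the weights of Section \ref{S3}, and its Laplacian gives $D$ mass at least $\Lambda$. Let $\psi$ differ from $\phi+tG$ by a uniformly bounded function. We need two estimates for the field $X(\Omega,\psi)$. First,
\begin{equation}\label{V}
\Var\calN_f=\int|\dbar f|^2\,dA+O(\Lambda^{-\alpha}\|f\|_{C^2}^2),\qquad f\in C_0^2(2D).
\end{equation}
For $X(3D,\psi)$ this follows from Lemmas \ref{gap} and \ref{cov}. Passing to $\Omega$ changes the variance by at most $3\|f\|_\infty^2\|K_{3D,\psi}-K_{\Omega,\psi}\|_{1,2D}$, which Lemma \ref{loc} controls. Secondly,
\begin{equation}\label{far}
\int_D\int_{\Omega\setminus(1+\eps)D}|K_{\Omega,\psi}(z,w)|^2|G(w)|\,dA(w)\,dA(z)\le C_\eps\tau e^{-c_\eps\Lambda^\alpha}.
\end{equation}
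For $|w|<2$ this is Lemma \ref{loc}. For $2^{j+1}\le|w|<2^{j+2}$ we apply that lemma to $2^jD$, whose mass is at least $c4^j\Lambda$. By \eqref{G} the contribution is at most $C\tau2^{j(N+3)}e^{-c(4^j\Lambda)^\alpha}$. We stop at the last $j$ with $2^{j+1}D\subset\Omega$. The rest of $\Omega$ then lies in $|w|\le C2^j$ and obeys the same bound. Summing gives \eqref{far}.

\subsection{Bounded $\tau$}\label{bt}
Suppose that $\tau\le b$, and let $0<\eps\le1/3$. Choose cut-offs $\chi_0\in C_0^\infty(D)$ and $\chi_1\in C_0^\infty((1+2\eps)D)$ with values in $[0,1]$ and gradients $O(1/\eps)$, equal to $1$ on $(1-\eps)D$ and $(1+\eps)D$ respectively. Split
$$G=f+g+(1-\chi_1)G,\qquad f=\chi_0G,\quad g=(\chi_1-\chi_0)G.$$
On the annulus $1-\eps\le|z|\le1+2\eps$ we have $G=O(\tau(\eps+\rho))$, because $\Pi$ vanishes on $\d D$. Hence
$$\int|\dbar g|^2\,dA\le C\tau^2(\eps+\rho^2/\eps),\qquad v:=\tau^{-2}\int|\dbar f|^2\,dA=1+O(\eps+\rho^2/\eps).$$

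We pass from the weight $\phi+f$ to $\phi+f+g$ by Lemma \ref{var}(iii) and \eqref{V}. We then pass to $\phi+G$ by Lemma \ref{var}(ii) and \eqref{far}; the intermediate weights are $\phi+tG+(1-t)\chi_1G$, so \eqref{far} applies. The result is
\begin{equation}\label{e1}
d(X(\Omega,\phi+f),X(\Omega,\phi+G);D)\le\tau\big(C\sqrt\eps+C_\eps(\rho+\Lambda^{-\alpha/2})\big).
\end{equation}
The remaining change of weight takes place inside $D$. With $Z=(\calN_f-\E\calN_f)/\tau$ and expectations taken for $X(\Omega,\phi)$, Lemma \ref{var}(iii) gives
\begin{equation}\label{e2}
d(X(\Omega,\phi),X(\Omega,\phi+f);D)=\frac12\,\E\Big|\frac{e^{-\tau Z}}{\E e^{-\tau Z}}-1\Big|.
\end{equation}
By the same lemma and \eqref{V}, this is at most $C_\eps\tau$. Taking $b=1$ and $\eps=1/3$, and using \eqref{red}, we obtain the upper bound in (i).

Now take a sequence of disks with $\Lambda\to\infty$ and $\tau\le b$. Then $n\to\infty$, and $\rho\to0$ by \eqref{G}. Passing to a subsequence, assume that $\tau\to\tau_*$ and $v\to v_*=1+O(\eps)$. Apply \eqref{V} to the weights $\phi+sf/\tau$. By Lemma \ref{var}(iii),
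$$\log\E e^{-sZ}=\tfrac12s^2(v_*+o(1))$$
uniformly for bounded $s$. So $Z$ converges in law to a centered Gaussian variable of variance $v_*$, and its exponential moments stay bounded.

The functions $\tau^{-1}(e^{-\tau x}/\E e^{-\tau Z}-1)$ are $O(e^{(b+1)|x|})$. They converge locally uniformly to $\tau_*^{-1}(e^{-\tau_*x-\tau_*^2v_*/2}-1)$, which is read as $-x$ if $\tau_*=0$. It follows that \eqref{e2}, divided by $\tau$, tends to
$$\tau_*^{-1}\erf\Big(\frac{\tau_*\sqrt{v_*}}{2\sqrt2}\Big),$$
read as $\sqrt{v_*/2\pi}$ if $\tau_*=0$. Combine this with \eqref{red} and \eqref{e1}, and let $\eps\to0$. This proves (ii) along sequences with bounded $\tau$.

\subsection{Large $\tau$}
Suppose that $\Lambda\to\infty$ and $\tau\to\infty$. We must show that the distance tends to $1$. By Lemmas \ref{loc} and \ref{tn}, it suffices to compare $X(3D,\phi)$ with $X(3D,\phi+G)$. Take $f=\chi_0\Pi$. For small fixed $\eps$ and small $\rho_0$,
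$$\int\dbar G\,\d f\,dA=-\int f\Lap G\,dA=\tau(1+O(\eps+\rho))\ge\tau/2.$$
By Lemmas \ref{var}(i) and \ref{cov}, the means of $\calN_f$ for the two fields differ by at least $\tau/2-C\Lambda^{-\alpha}\tau$. Both variances are bounded, by Lemma \ref{cov}. Chebyshev's inequality shows that the distance is at least $1-C/\tau^2$. Every sequence has a subsequence covered either here or in Section \ref{bt}, so (ii) is proved.

\subsection{The lower bound on the microscopic scale}
Write $d=d(X_n,X_n';D)$. If the lower bound in (i) fails, there is a sequence with $n\to\infty$, $\Lambda\ge\lambda$ and $d/\min\{1,\tau\}\to0$. By (ii), $\Lambda$ is bounded along it, and so $\rho\to0$. After passing to a subsequence, and perhaps interchanging the ensembles, there are two cases.

Suppose first that $\nu(D)\to\infty$ while $\nu'(D)$ is bounded. The mean number of points of $X_n'$ in $D$ is bounded, by Lemma \ref{loc}. Each point of $\frac12D$ is the center of a disk of radius $C\nu(D)^{-\alpha}$ and mass at least $\lambda$. So, by Lemma \ref{low}, the mean number of points of $X_n$ in $D$ tends to infinity. The variance of this number is at most its mean. Hence $d\to1$, a contradiction.

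Suppose next that $\nu(D)$ and $\nu'(D)$ are both bounded, and let $K$ be the rescaled kernel of $X_n$. By our convention we may replace $\phi$ by the logarithmic potential of $\nu|_{2D}$, which is bounded in $C^1(D)$. Lemmas \ref{loc} and \ref{low} give $|K|\le C$ on $D\times D$ and $K(0,0)\ge c$. By Cauchy's estimates, $K$ is uniformly Lipschitz near $(0,0)$.

Let $B=D(0,\eta)$ with $\eta$ small and fixed, and let $K_B$ be the restriction of $K$ to $B$. Then $\tr K_B\le1/2$, and $J=\sum_{l\ge1}K_B^l$ has kernel $K+O(\eta^2)$. So $c\le|J|\le C$ on $B\times B$. Also $J(z,w)e^{\phi(z)/2}$ is holomorphic in $z$, whence
\begin{equation}\label{J}\Lap_z\log|J(z,w)|^2=-\Lap\phi(z).\end{equation}
The event that $X_n\cap B$ consists of exactly the points $z_1,\dots,z_l$ has density
$$j_l(z_1,\dots,z_l)=\det(I-K_B)\det(J(z_i,z_{i'}))_{i,i'=1}^l$$
with respect to $dA^{\otimes l}/l!$; see \cite{S}. In particular $j_0\ge1/2$ and
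$$|J(z,w)|^2=\big(j_1(z)j_1(w)-j_0\,j_2(z,w)\big)/j_0^2.$$

The same statements hold for $X_n'$. For $l\le2$, the densities $j_l,j_l'$ are bounded and differ by at most $4d$ in $L^1$. Therefore
$$\iint_{B\times B}\big|\log|J|^2-\log|J'|^2\big|\,dA\,dA\le Cd.$$
Fix $0\le\chi\in C_0^\infty(B)$, not identically zero, and integrate $\log|J|^2-\log|J'|^2$ against $\Lap(\chi\Lap\Pi)(z)$. By \eqref{J} and \eqref{G},
$$Cd\ge\int\chi\,\Lap\Pi\,\Lap G\,dA=\tau\Big(\int\chi(\Lap\Pi)^2\,dA+O(\rho)\Big)\ge c\tau.$$
The last step holds because $\Lap\Pi$ lies in a compact set of non-zero polynomials. This contradiction completes the proof of (i). \qed

\subsection{The proof of Theorem \ref{T1}}
Take $X_n'=X(\C,nQ_0)$ and $D=D(0,\rho)$, so that $\Lambda\asymp n\rho^{2k}$. For finite $m$ and $i+j=m$, let $\Pi_{ij}$ be $z^i\bar z^j$ minus the harmonic polynomial with the same values on the unit circle. These functions have different angular frequencies, and
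$$-\int_{|z|<1}\Pi_{ij}\,\overline{\Lap\Pi_{ij}}\,dA=ij\int_0^1(r^{|i-j|}-r^m)\,2r^{m-1}\,dr=\frac{\min\{i,j\}^2}m.$$
Hence $\tau=\kappa n\rho^m(1+O(\rho))$, with $\kappa$ as in \eqref{kappa}. Parts (i) and (ii) now follow from Theorem \ref{T2}. (In (ii), both sides tend to $1$ along any subsequence on which $\rho_n$ stays away from $0$.) If $m=\infty$, then $\sigma=\sigma'$ near $0$, so part (iii) follows from Theorem \ref{T2}(iii), which we prove next. \qed

\section{Potentials with the same Laplacian}\label{S6}

We now assume that $\sigma=\sigma'$ near $0$, and return to the original coordinate. Put $\phi=nQ$. Then $X(\Omega,\phi)=X(\Omega,nQ')$ and $\alpha=1/2k$. The bound $Ce^{-cn^{1/2k}}$ follows from Lemmas \ref{loc} and \ref{tn}, as in \eqref{red}.

\subsection{Isolated zeros}
Suppose that $\Lap Q>0$ in $\overline\Omega\setminus\{0\}$. We use \cite[Theorem 1.1 and (3.2)]{DHS}, converted to pointwise form by \eqref{sub}. If $Q$ is real-analytic and strictly subharmonic near $w_0$, there are arbitrarily small neighbourhoods $V'\Subset V$ of $w_0$, and functions $k_w$ holomorphic in $V$ for $w\in V'$, such that for $F\in L^2_a(V,\phi)$,
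\begin{gather*}
|k_w(z)|\le Cn\,e^{\phi(z)/2+\phi(w)/2-cn|z-w|^2},\\
\Big|F(w)-\int_VF\bar k_we^{-\phi}\,dA\Big|\le Ce^{-cn+\phi(w)/2}\|F\|.
\end{gather*}

Take $w_0$ in the annulus $\Gamma=\{2\rho_0\le|w|\le3\rho_0\}$ and $V\subset\Omega\setminus\frac32U$. Let $\chi\in C_0^\infty(V)$ equal $1$ near $\overline{V'}$. The second inequality says that $L_{\Omega,\phi}(\cdot,w)$ is within $Ce^{-cn+\phi(w)/2}$ of the Bergman projection of $\mathbf 1_Vk_w$. By the first inequality and Lemma \ref{gap}, that projection is equally close to $\chi k_w$, which vanishes on $\frac32U$. Using \eqref{sub} and compactness, we obtain
$$|K_{\Omega,\phi}(z,w)|\le Ce^{-cn},\qquad z\in U,\ w\in\Gamma.$$

Fix $z\in U$ and put $f=L_{\Omega,\phi}(\cdot,z)$. Let $\eta\in C_0^\infty(3U)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $2U$. By Lemma \ref{gap} and the last estimate, $\eta f=F+u$ with $F\in\calH_n$ and $\|u\|\le Ce^{-cn+\phi(z)/2}$. Since $u$ is holomorphic in $2U$, \eqref{sub} gives $|u(z)|\le C\sqrt n\,e^{\phi(z)/2}\|u\|$. Also $\|f\|^2=f(z)\le Cne^{\phi(z)}$. Therefore
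$$L_{\calH_n}(z,z)\ge2\re F(z)-\|F\|^2\ge f(z)-2|u(z)|-2\|f\|\|u\|-\|u\|^2\ge f(z)-Ce^{-cn+\phi(z)}.$$
The positive kernel $K_{\Omega,\phi}-K_{\calH_n}$ thus has trace at most $Ce^{-cn}$ on $U$. The same argument applies to $X_n'$, and Lemma \ref{tn} gives $d(X_n,X_n';U)\le Ce^{-cn}$.

\subsection{Sharpness}
Let $M,M'$ be the numbers of points in $U$; their means are at most $Cn$. Write each mean as a sum of tail probabilities and use \eqref{mom}. For every $t>0$ we get
\begin{equation}\label{mean}|\E M-\E M'|\le(tn+1)\,d(X_n,X_n';U)+4e^{(2C-t)n}.\end{equation}

First let $Q=Q'=|\zeta|^{2k}$, with $X_n$ of kind (a) and $X_n'$ of kind (b). The monomial $\zeta^n$ alone contributes at least $e^{-An}$ to $\E M'-\E M$, for some $A$. Taking $t$ large in \eqref{mean} shows that the distance is at least $e^{-A'n}$, for some $A'$ and all large $n$.

Next let $k\ge2$ and $\zeta=x+iy$. Take $Q'=x^{2k}$ and $Q=Q'+\max\{|y|-1,0\}$, with both ensembles of kind (b) and $\rho_0<1$. We adapt an argument of Christ and Geller \cite{CG}. Use $F=L_{\C,nQ'}(\cdot,\zeta)$ in the inequality $L_{\C,nQ}(\zeta,\zeta)\ge2\re F(\zeta)-\|F\|^2$, integrate over $U$, and rescale. For large $n$ this gives $\E M-\E M'\ge\frac12\Theta(2n^{1/2k})$, where
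$$\Theta(s)=\int_{|z|<1}\int_{|\im w|>s}|K_{\C,Q'}(z,w)|^2\,dA(w)\,dA(z).$$
Suppose that the distance were $O(e^{-An^{1/2k}})$ for every $A$. By \eqref{mean}, the decreasing function $\Theta$ would decay faster than any exponential. By the sub-mean value property, so would $L_{\C,Q'}(iy,0)$ as $|y|\to\infty$. Plancherel's theorem in the variable $y$ gives
$$L_{\C,Q'}(z,w)=\int_{\mathbb R}\frac{e^{\xi(z+\bar w)}}{2I(\xi)}\,d\xi,\qquad I(\xi)=\int_{\mathbb R}e^{2\xi x-x^{2k}}\,dx.$$
By Fourier inversion, $1/I$ would then extend to an entire function. But $I$ is an even, non-constant entire function of order at most $2k/(2k-1)<2$, so it has zeros by Hadamard's theorem. This contradiction completes the proof of Theorem \ref{T2}. \qed

\section{General potentials}\label{S7}

In this section we prove Theorem \ref{T3}. The logarithmic potential of a compactly supported measure $\omega$ is written $\Phi_\omega(z)=\int\log|z-w|^2\,d\omega(w)$.

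\subsection{Convergence of the weights}
Let $\eta$ be continuous, compactly supported and equal to $1$ on $D(0,j+1)$. On this disk, $n\check Q(p_n+r_nz)-\phi(z)$ is the sum of $\Phi_{\eta(\nu_n-\nu)}$ and a harmonic function. The first term tends to $0$ in $L^1_{\rm loc}$. The second is within $1/n$ of a harmonic polynomial on $D(0,j)$. Letting $j\to\infty$ slowly with $n$, we obtain the polynomials $H_n$.

Given $a\in\C$, choose $r>0$ and $0<\theta<1$ with $\nu_n(D(a,2r))\le\theta$ for large $n$. On $D(a,r)$, the function $\phi_n$ differs from the potential of $\nu_n|_{D(a,2r)}$ by a uniformly bounded harmonic function. So the $\phi_n$ are locally uniformly bounded above. Moreover, Jensen's inequality bounds $e^{-\phi_n}$ in $L^q(D(a,r))$ for $1<q<1/\theta$. Hence
\begin{equation}\label{wc}e^{-\phi_n}\to e^{-\phi}\quad\text{in }L^1_{\rm loc}.\end{equation}

The kernel $L_n$ reproduces a space $\calH^*_n$ of entire functions with weight $nQ(p_n+r_nz)-\re H_n(z)$. By \eqref{obst}, this weight is at least $\phi_n$ a.e., and equals $\phi_n$ a.e. on any fixed disk for large $n$. By \eqref{incl}, $\calH_n^*$ contains $L^2_a(\C,\phi_n)$. Unit vectors of the spaces $\calH_n^*$ form a normal family, and by \eqref{wc} their limits lie in the unit ball of $L^2_a(\C,\phi)$. So the $L_n$ are locally bounded, and
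\begin{equation}\label{ub}\limsup L_n(z,z)\le L_{\C,\phi}(z,z).\end{equation}
If $\nu=0$, the right side vanishes. In the next two steps we assume $\nu\ne0$.

\subsection{A uniform $\dbar$-estimate}
Choose $a\ge1$ and a continuous $0\le\eta\le1$, supported in $D(0,a)$, with $\int\eta\,d\nu>0$. Let $\vartheta$ be a smooth radial probability density, supported in $D(0,3a)$ and positive on $\overline{D(0,2a)}$. Put $\omega_n=\eta\nu_n$ and
$$\psi_n=(\phi_n-\Phi_{\omega_n})+\Phi_{\omega_n*\vartheta}.$$
The first term is subharmonic. The second is smooth, and its Laplacian is non-negative and at least $c$ on $D(0,1)$ for large $n$. By the mean value property, $\psi_n=\phi_n$ for $|z|>4a$. By the maximum principle, the $\psi_n$ are uniformly bounded above on $D(0,6a)$.

Hardy's inequality in the variable $\log|z|$, together with Poincar\'e's inequality, gives for compactly supported Lipschitz $u$
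$$\int\frac{u^2\,dA}{(1+|z|^2)\log^2(2+|z|)}\le C\int|\nabla u|^2\,dA+C\int_{D(0,1)}u^2\,dA.$$
We may therefore apply Lemma \ref{hor} with the weight $\psi_n$. If $v$ has compact support in $|z|>6a$, the resulting solution of $\dbar u=v$ satisfies
\begin{equation}\label{hardy}\int|u|^2e^{-\phi_n}\,dA\le C\int|v|^2|z|^2\log^2|z|\,e^{-\phi_n}\,dA,\end{equation}
with $C$ independent of $n$. The lemma gives this with $\psi_n$ on the left. But $u$ is holomorphic in $D(0,6a)$, so its supremum on $D(0,5a)$ is controlled by that norm, and \eqref{wc} allows us to replace $\psi_n$ by $\phi_n$.

\subsection{The lower bound}
Let $F\in L^2_a(\C,\phi)$. Fix a smooth decreasing function $\gamma$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $s$ put $\chi_s(z)=\gamma(\log\log|z|-s)$, with $\chi_s=1$ for $|z|\le e$. Then $|\dbar\chi_s|\,|z|\log|z|\le C$. Solve $\dbar u_n=F\dbar\chi_s$ using \eqref{hardy}. By \eqref{wc},
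$$\limsup_{n\to\infty}\int|u_n|^2e^{-\phi_n}\,dA\le\eps_s^2:=C\int_{|z|\ge\exp(e^s)}|F|^2e^{-\phi}\,dA.$$
The function $F_n=\chi_sF-u_n$ belongs to $\calH_n^*$, with norm at most $\|F\|+\eps_s+o(1)$. Fix $z$. For large $s$, the function $u_n$ is holomorphic in $D(z,1)$, so $|F_n(z)|\ge|F(z)|-C_z\eps_s-o(1)$ with $C_z$ independent of $s$. Let $n\to\infty$ and then $s\to\infty$, and take the supremum over $F$ of norm $1$. This gives $\liminf L_n(z,z)\ge L_{\C,\phi}(z,z)$.

\subsection{Conclusion}
With \eqref{ub}, we have shown that $L_n(z,z)\to L_{\C,\phi}(z,z)$. The $L_n$ form a normal family, and a function holomorphic in $z$ and $\bar w$ is determined by its diagonal. Hence $L_n\to L_{\C,\phi}$ locally uniformly.

Finally, write $L_n(z,w)=\sum c^{(n)}_{ij}z^i\bar w^j$. On a disk $B$ and for large $n$, the rescaled system has the correlation kernel
$$\sum_{i,j}c^{(n)}_{ij}\,z^ie^{-\phi_n(z)/2}\,\bar w^je^{-\phi_n(w)/2}.$$
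Each rank-one term converges in trace norm, by \eqref{wc}. Cauchy's estimates on a larger disk bound the trace norms of the terms by a summable sequence independent of $n$. So the kernels converge to $K_{\C,\phi}$ in $\|\cdot\|_{1,B}$, and Lemma \ref{tn} gives convergence in total variation. \qed

\end{document}
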